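\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem*{mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\bK}{\mathbf{K}}
\newcommand{\wv}{\mathbb{W}}
\newcommand{\vv}{\mathbb{V}}
\newcommand{\us}{\mathbb{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\SM}{\mathrm{SM}}
\newcommand{\Head}{\mathit{Head}}
\newcommand{\Body}{\mathit{Body}}
\newcommand{\Bob}{\mathit{Body}^+_{ob}}
\newcommand{\Bsub}{\mathit{Body}^+_{sub}}

\title{Equilibrium World Views as Founded World Views:\\ A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Gelfond's 1991 semantics for epistemic logic programs (G91) accepts world views
in which a belief is its own only support. Cabalar, Fandinno and Fari\~nas del
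Cerro described this defect by means of unfounded sets, and proved that their
Founded Autoepistemic Equilibrium Logic (FAEEL) selects exactly the G91-world
views that are free of it. Their proof passes through two auxiliary semantics
and three equivalence theorems. We give a short proof of the full result that
uses no auxiliary semantics. One calculation shows that unfounded sets are
here-and-there epistemic models written in complemented form. A distinction of
two cases then suffices: an unfounded view fails the fixpoint equation of FAEEL,
and at a founded epistemic model that equation is the fixpoint equation of G91.
\end{abstract}

\section{Introduction}

\emph{Epistemic specifications}~\cite{Gelfond91} are logic programs whose rules
can inspect the program's own stable models. These models are gathered in a
\emph{world view}, and the body literal $\bK a$ asks whether $a$ belongs to all
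of them. Gelfond's original semantics (G91) guesses a world view, uses it to
evaluate such literals, and accepts the guess if the resulting program
reproduces it. This test is passed by some circular guesses. Consider the
following program $\Pi_1$, taken from~\cite{CFF19}:
\begin{equation}\label{f:example}
a \vee b \qquad\qquad a \leftarrow \bK b \qquad\qquad b \leftarrow \bK a
\end{equation}
Besides the expected $\wv_1=[\{a\},\{b\}]$, it has the G91-world view
$\wv_2=[\{a,b\}]$, where each atom is believed only because the other one is.

Cabalar, Fandinno and Fari\~nas del Cerro~\cite{CFF19} gave two ways of
excluding $\wv_2$. One is to require \emph{foundedness}, a condition modelled on
the unfounded sets of ordinary programs~\cite{GRS91,LRS97}. The other is
\emph{Founded Autoepistemic Equilibrium Logic} (FAEEL), which draws on the
logics of Pearce~\cite{Pearce96} and Moore~\cite{Moore85} and whose solutions
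are called \emph{equilibrium world views}. Their Main Theorem says that the two
agree: the equilibrium world views of a program are its founded G91-world views.

The proof, in the appendices of~\cite{CFF19}, separates the minimisation
performed by FAEEL into two further semantics, \emph{S5-equilibrium models} and
\emph{weak autoepistemic world views}. Over about a dozen intermediate
statements, it shows that the former are the founded epistemic models, that the
latter are the G91-world views, and that FAEEL is the intersection of the two.
Fandinno~\cite{Fandinno19} also describes FAEEL as the intersection of G91 with
an S5-based logic, there called FEEL, and the work of~\cite{CFF19} was later
extended to a journal article~\cite{CFF20}. We know of no proof that avoids this
decomposition.\footnote{Our detailed comparison is with the arXiv version
of~\cite{CFF19}. We have not examined the proofs in~\cite{CFF20}.}

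In this paper we show that the decomposition is unnecessary. Both FAEEL and G91
are defined by an equation of the form $\wv=F(\wv)$. Given an epistemic model
$\wv$, we ask \emph{first} whether it is founded, before assuming that it solves
either equation. If it is not, the unfounded set is itself a counterexample to
equilibrium. If it is, FAEEL has nothing left to minimise except the real world,
and so the two equations have the same right-hand side. Both directions of the
theorem are thus obtained together, and the inclusion of FAEEL in G91 needs no
argument of its own.

We rely on two facts about satisfaction, both proved here from the definitions.
Proposition~\ref{prop:reduct} is a routine property of the reduct that also
appears in~\cite{CFF19}. Proposition~\ref{prop:complement} rests on the known
idea of reading an unfounded set $X$ of $I$ as the pair
$\tuple{I\setminus X,I}$. For ordinary programs, this idea underlies the
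characterisation of stable models in~\cite{LRS97} and was developed by Gebser et
al.~\cite{GSTW08}. In~\cite{CFF19} it is used in two separate arguments by
contradiction about S5-equilibrium models. Our contribution is to put it in the
form of one equivalence that involves no minimality, and to derive the theorem
from it by the case distinction above.

Section~\ref{sec:background} fixes the monotonic logic.
Sections~\ref{sec:g91} and~\ref{sec:founded} recall G91 and foundedness, with
one proposition each. Section~\ref{sec:faeel} recalls FAEEL and states the
theorem, and Section~\ref{sec:conclusions} contains closing remarks. The three
proofs are given in full in the appendices.

\section{Background}\label{sec:background}

All semantic notions in this paper are those of~\cite{CFF19}. \emph{Formulas}
are built from atoms and $\bot$ using $\wedge$, $\vee$, $\to$ and $\bK$. We
abbreviate $\varphi\to\bot$ as $\neg\varphi$ and $\neg\bot$ as $\top$, and also
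write $\varphi\to\psi$ as $\psi\leftarrow\varphi$. A \emph{theory} is a set of
formulas. Formulas and theories without $\bK$ are \emph{objective}. Sets of
atoms, theories and the belief views below may all be infinite.

An \emph{HT-interpretation} is a pair $\tuple{H,T}$ of sets of atoms with
$H\subseteq T$. It is \emph{total} if $H=T$, and is then identified with $T$. A
\emph{belief view} is a non-empty set $\vv$ of HT-interpretations, displayed in
square brackets. We put $\vv^t=\{T\mid\tuple{H,T}\in\vv\}$ and call $\vv$
\emph{total} if $\vv=\vv^t$. \emph{The letter $\wv$ always stands for a total
belief view.}

A \emph{belief interpretation} $\cI=(\vv,H,T)$ consists of a belief view and an
HT-interpretation, the \emph{real world}, which need not be in $\vv$. We shorten
$(\vv,T,T)$ to $(\vv,T)$. Satisfaction is given by:
\begin{itemize}
\item $\cI\not\models\bot$, and $\cI\models a$ iff $a\in H$;
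\item $\cI\models\varphi\wedge\psi$ iff $\cI\models\varphi$ and
      $\cI\models\psi$;
\item $\cI\models\varphi\vee\psi$ iff $\cI\models\varphi$ or $\cI\models\psi$;
\item $\cI\models\varphi\to\psi$ iff (i) $\cI\models\varphi$ implies
      $\cI\models\psi$, and (ii) $(\vv^t,T)\models\varphi$ implies
      $(\vv^t,T)\models\psi$;
\item $\cI\models\bK\varphi$ iff $(\vv,H',T')\models\varphi$ for every
      $\tuple{H',T'}\in\vv$.
\end{itemize}
At $(\wv,T)$, clauses (i) and (ii) coincide and the connectives are classical.
We call $\vv$ an \emph{epistemic model} of a theory $\Gamma$, written
$\vv\models\Gamma$, if $(\vv,H,T)$ satisfies all formulas of $\Gamma$ whenever
$\tuple{H,T}\in\vv$. We call $(\vv,H,T)$ a \emph{belief model} of $\Gamma$ if it
satisfies all formulas of $\Gamma$ and, in addition, $\vv\models\Gamma$.

For objective $\varphi$ the view plays no role, and we write
$\tuple{H,T}\models\varphi$. This is satisfaction in the logic of
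here-and-there. A set $T$ is a \emph{stable model} of an objective theory
$\Gamma$ if $\tuple{H,T}\models\Gamma$ holds for $H=T$ and for no other
$H\subseteq T$~\cite{Pearce96}. These sets form $\SM[\Gamma]$.

\section{G91 semantics and total belief views}\label{sec:g91}

We use G91 in its formulation for arbitrary
theories~\cite{Truszczynski11,CFF19}.

\begin{definition}[G91-world view]
The \emph{subjective reduct} $\varphi^\wv$ results from $\varphi$ by turning
each maximal subformula $\bK\psi$ into $\top$ if $\wv\models\bK\psi$, and into
$\bot$ if not. Let $\Gamma^\wv=\{\varphi^\wv\mid\varphi\in\Gamma\}$. Then $\wv$
is a \emph{G91-world view} of $\Gamma$ if $\wv=\SM[\Gamma^\wv]$.
\end{definition}

\begin{example}\label{ex:running}
For program~\eqref{f:example}, the reduct by $\wv_1$ amounts to $a\vee b$, with
stable models $\{a\}$ and $\{b\}$. The reduct by $\wv_2$ amounts to the facts
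$a$ and $b$. Both views therefore reproduce themselves.
\end{example}

As long as the view is total, taking the reduct does not affect satisfaction,
whatever the real world is.

\begin{proposition}\label{prop:reduct}
$(\wv,H,T)\models\varphi$ iff $\tuple{H,T}\models\varphi^\wv$.
\end{proposition}

\section{Unfounded sets as epistemic models}\label{sec:founded}

The \emph{objective literals} are $a$, $\neg a$ and $\neg\neg a$, for an atom
$a$. The \emph{subjective literals} are $\bK l$, $\neg\bK l$ and
$\neg\neg\bK l$, for an objective literal $l$. Literals of the forms $a$ and
$\bK a$ are \emph{positive}. All others, including $\bK\neg a$ and
$\bK\neg\neg a$, are \emph{negative}. A \emph{program} is a set of \emph{rules}
$r$ of the form $\Head(r)\leftarrow\Body(r)$, where the head is a finite
disjunction of atoms ($\bot$ if empty) and the body is a finite conjunction of
literals ($\top$ if empty). We also treat $\Head(r)$ as a set of atoms. We put
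$a$ in $\Bob(r)$ if $a$ is a conjunct of the body, and in $\Bsub(r)$ if $\bK a$
is.

\begin{definition}[Unfounded set, founded view]\label{def:unfounded}
Fix a program $\Pi$ and a view $\wv$. Let $\us$ be a set of pairs $\tuple{X,I}$
of sets of atoms, and let $Y$ be the union of their first components. A rule $r$
\emph{justifies} $\tuple{X,I}\in\us$ if $\Head(r)\cap X\neq\emptyset$ and
\begin{enumerate}
\item $(\wv,I)\models\Body(r)$,
\item $\Bob(r)\cap X=\emptyset$,
\item $(\Head(r)\setminus X)\cap I=\emptyset$,
\item $\Bsub(r)\cap Y=\emptyset$.
\end{enumerate}
We call $\us$ an \emph{unfounded set} if it is non-empty and no rule of $\Pi$
justifies any of its pairs. A \emph{witness} is an unfounded set all of whose
pairs satisfy $I\in\wv$ and $X\cap I\neq\emptyset$. The view $\wv$ is
\emph{unfounded} if it has a witness, and \emph{founded} if it has none.
\end{definition}

Call a pair of the form $\tuple{\emptyset,I}$ \emph{idle}. Such a pair is never
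justified and contributes nothing to $Y$. Hence \emph{an unfounded set remains
unfounded when idle pairs are added or deleted, provided that it stays
non-empty}. Idle pairs let us treat all members of $\wv$ alike in the following
statement, which does not assume $X\subseteq I$.

\begin{proposition}\label{prop:complement}
Let $\Pi$ be a program, let $\wv\models\Pi$, and let $\us$ be a set of pairs
with $\{I\mid\tuple{X,I}\in\us\}=\wv$. Then $\us$ is an unfounded set iff
\[
\vv_\us\;=\;\{\,\tuple{I\setminus X,I}\mid\tuple{X,I}\in\us\,\}
\]
is an epistemic model of $\Pi$.
\end{proposition}

\begin{example}[Example~\ref{ex:running} continued]\label{ex:witness}
Let $\us=\{\tuple{\{a\},\{a,b\}},\tuple{\{b\},\{a,b\}}\}$. Both members of
$\vv_\us$ satisfy $a\vee b$, but one lacks $a$ in its first component and the
other lacks $b$. So $\bK a$ and $\bK b$ fail in $\vv_\us$ and, since
$\wv_2\models\Pi_1$, we get $\vv_\us\models\Pi_1$. Thus $\us$ is a witness for
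$\wv_2$. In contrast, $\wv_1$ is founded, because $a\vee b$ justifies every pair
with $I\in\wv_1$ and $X\cap I\neq\emptyset$.
\end{example}

\section{Founded Autoepistemic Equilibrium Logic}\label{sec:faeel}

FAEEL minimises the view and the real world together. Its order is defined by
letting $(\vv',H',T')\preceq(\vv,H,T)$ when
\begin{itemize}
\item $T'=T$ and $H'\subseteq H$;
\item each $\tuple{G,J}\in\vv$ has some $\tuple{G',J}\in\vv'$ with
      $G'\subseteq G$; and
\item each $\tuple{G',J}\in\vv'$ has some $\tuple{G,J}\in\vv$ with
      $G'\subseteq G$.
\end{itemize}
We write $\cI'\prec\cI$ if $\cI'\preceq\cI$ and $\cI'\neq\cI$. When the larger
interpretation is total, all the inclusions hold automatically, so that
\begin{equation}\label{f:order}
(\vv,H,T')\preceq(\wv,T)
\qquad\text{iff}\qquad T'=T\ \text{ and }\ \vv^t=\wv .
\end{equation}

\begin{definition}[Equilibrium world view]
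A belief model $(\wv,T)$ of $\Gamma$ is \emph{in equilibrium} if $\Gamma$ has no
belief model $\cI\prec(\wv,T)$. Let $E_\Gamma(\wv)$ be the set of all $T$ such
that $(\wv,T)$ is a belief model of $\Gamma$ in equilibrium. Then $\wv$ is an
\emph{equilibrium world view} of $\Gamma$ if $\wv=E_\Gamma(\wv)$.
\end{definition}

\begin{mtheorem}[Cabalar, Fandinno and Fari\~nas del Cerro~\cite{CFF19}]
For every program $\Pi$, a total belief view is an equilibrium world view of
$\Pi$ iff it is a founded G91-world view of $\Pi$.
\end{mtheorem}

The proof shows that every total epistemic model $\wv$ of $\Pi$ obeys the
following dichotomy:
\begin{align}
\wv&\not\subseteq E_\Pi(\wv) &&\text{if $\wv$ is unfounded,}
  \label{f:unfounded}\\
E_\Pi(\wv)&=\SM[\Pi^\wv] &&\text{if $\wv$ is founded.}
  \label{f:founded}
\end{align}

\begin{example}[Example~\ref{ex:witness} continued]
The witness $\us$ supplies the belief model
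$(\vv_\us,\{b\},\{a,b\})\prec(\wv_2,\{a,b\})$, which rules out $\wv_2$. For the
founded view $\wv_1$, equation~\eqref{f:founded} gives
$E_{\Pi_1}(\wv_1)=\SM[\Pi_1^{\wv_1}]=\wv_1$.
\end{example}

\section{Conclusions}\label{sec:conclusions}

We have proved the characterisation of FAEEL by founded G91-world views for the
whole class of programs in~\cite{CFF19}, including disjunction, constraints,
double negation and infinite programs. The argument consists of one property of
the reduct, one calculation on a single rule, and two cases. It dispenses with
S5-equilibrium models, weak equilibrium models and weak world views, and hence
with the results that relate them to each other and to FAEEL. It also explains
the theorem: by~\eqref{f:founded}, the operators defining FAEEL and G91 take the
same value at every founded epistemic model, whether or not it is a fixpoint.

\begin{thebibliography}{10}

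\bibitem{CFF19}
Cabalar, P., Fandinno, J., Fari\~nas del Cerro, L.: Founded world views with
autoepistemic equilibrium logic. In: LPNMR. LNCS, vol.~11481, pp.~134--147.
Springer (2019). Version with proofs: arXiv:1902.07741

\bibitem{CFF20}
Cabalar, P., Fandinno, J., Fari\~nas del Cerro, L.: Autoepistemic answer set
programming. Artif. Intell. 289, 103382 (2020)

\bibitem{Fandinno19}
Fandinno, J.: Founded (auto)epistemic equilibrium logic satisfies epistemic
splitting. Theory Pract. Log. Program. 19(5--6), 671--687 (2019).
arXiv:1907.09247

\bibitem{GSTW08}
Gebser, M., Schaub, T., Tompits, H., Woltran, S.: Alternative characterizations
for program equivalence under answer-set semantics based on unfounded sets. In:
FoIKS. LNCS, vol.~4932, pp.~24--41. Springer (2008)

\bibitem{Gelfond91}
Gelfond, M.: Strong introspection. In: AAAI. pp.~386--391. AAAI Press/MIT Press
(1991)

\bibitem{LRS97}
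Leone, N., Rullo, P., Scarcello, F.: Disjunctive stable models: Unfounded sets,
fixpoint semantics, and computation. Inf. Comput. 135(2), 69--112 (1997)

\bibitem{Moore85}
Moore, R.C.: Semantical considerations on nonmonotonic logic. Artif. Intell.
25(1), 75--94 (1985)

\bibitem{Pearce96}
Pearce, D.: A new logical characterisation of stable models and answer sets. In:
NMELP. LNCS, vol.~1216, pp.~57--70. Springer (1996)

\bibitem{Truszczynski11}
Truszczy\'nski, M.: Revisiting epistemic specifications. In: Logic Programming,
Knowledge Representation, and Nonmonotonic Reasoning. LNCS, vol.~6565,
pp.~315--333. Springer (2011)

\bibitem{GRS91}
Van Gelder, A., Ross, K.A., Schlipf, J.S.: The well-founded semantics for
general logic programs. J. ACM 38(3), 620--650 (1991)

\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop:reduct}}

\begin{proof}
We use induction on $\varphi$, for all $\tuple{H,T}$ at once. Atoms and $\bot$
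are immediate. The clause for $\bK\psi$ ignores the real world, so
$(\wv,H,T)\models\bK\psi$ iff $\wv\models\bK\psi$ iff $(\bK\psi)^\wv=\top$.
Finally, the reduct commutes with $\wedge$, $\vee$ and $\to$, and the clauses
for these connectives leave the view unchanged because $\wv^t=\wv$.
\end{proof}

\section{Proof of Proposition~\ref{prop:complement}}

\begin{proof}
Note that $\vv_\us^t=\wv$. For any $\tuple{X,I}\in\us$, the interpretation
$\cI=(\vv_\us,I\setminus X,I)$ evaluates literals as follows:
\begin{align*}
\cI&\models a &&\text{iff}\quad (\wv,I)\models a\ \text{ and }\ a\notin X,
  \tag{a}\\
\cI&\models\bK a &&\text{iff}\quad (\wv,I)\models\bK a\ \text{ and }\ a\notin Y,
  \tag{b}\\
\cI&\models L &&\text{iff}\quad (\wv,I)\models L,\ \text{ for negative } L.
  \tag{c}
\end{align*}
Both sides of (a) say that $a\in I\setminus X$, and both sides of (b) say that
$a\in I'\setminus X'$ for all $\tuple{X',I'}\in\us$. For (c) we use induction on
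$L$, for all pairs at once. If $L=\bK L'$, then $L'$ is negative, and we apply
the induction hypothesis at every pair. If $L=\neg L'$, then $\cI\models L$
means that $\cI\not\models L'$ and $(\wv,I)\not\models L'$. The second of these
implies the first, by (a), (b) or the induction hypothesis for $L'$. So
$\cI\models L$ iff $(\wv,I)\not\models L'$, as required.

Now let $r\in\Pi$. Since $(\wv,I)\models r$, clause (ii) of implication holds,
so $\cI\not\models r$ iff $\cI$ satisfies the body of $r$ but not its head. By
(a)--(c), it satisfies the body iff conditions 1, 2 and 4 of
Definition~\ref{def:unfounded} hold. It fails to satisfy the head iff
$\Head(r)\cap(I\setminus X)=\emptyset$, which is condition~3. The remaining
requirement $\Head(r)\cap X\neq\emptyset$ follows from these: condition~1 and
$(\wv,I)\models r$ give a head atom in $I$, and condition~3 puts that atom in
$X$. Therefore
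\[
(\vv_\us,I\setminus X,I)\not\models r
\qquad\text{iff}\qquad r\text{ justifies }\tuple{X,I}.
\]
As $\us$ is non-empty, the proposition follows by letting $r$ range over $\Pi$
and $\tuple{X,I}$ over $\us$.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}
Equilibrium world views are epistemic models of $\Pi$ by definition, and
G91-world views are so by Proposition~\ref{prop:reduct}. We may therefore assume
that $\wv\models\Pi$.

\medskip\noindent
\emph{Case 1: $\wv$ is unfounded.}
Choose a witness and a pair $\tuple{X,I}$ in it. Adding the idle pairs
$\tuple{\emptyset,J}$ for all $J\in\wv$ yields an unfounded set $\us$, and
$\vv_\us\models\Pi$ by Proposition~\ref{prop:complement}. Since
$\tuple{I\setminus X,I}\in\vv_\us$, the interpretation
$(\vv_\us,I\setminus X,I)$ is a belief model of $\Pi$. It lies strictly below
$(\wv,I)$, by~\eqref{f:order} and $X\cap I\neq\emptyset$. Hence
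$I\in\wv\setminus E_\Pi(\wv)$, which is~\eqref{f:unfounded}. So $\wv$ is neither
an equilibrium world view nor a founded G91-world view.

\medskip\noindent
\emph{Case 2: $\wv$ is founded.}
Let $\vv\models\Pi$ with $\vv^t=\wv$. Then $\vv=\vv_\us$ for
$\us=\{\tuple{T\setminus H,T}\mid\tuple{H,T}\in\vv\}$, so $\us$ is an unfounded
set by Proposition~\ref{prop:complement}. Its non-idle pairs, if there were any,
would form a witness. Hence there are none, that is, $\vv=\wv$.

Now take any set of atoms $T$. By~\eqref{f:order} and the previous paragraph,
every belief model $\cI\preceq(\wv,T)$ of $\Pi$ has the form $(\wv,H,T)$. By
Proposition~\ref{prop:reduct} and $\wv\models\Pi$, an interpretation of this
form is a belief model iff $\tuple{H,T}\models\Pi^\wv$. Thus $T\in E_\Pi(\wv)$
iff $\tuple{H,T}\models\Pi^\wv$ holds for $H=T$ and for no other $H\subseteq T$,
which is the definition of $T\in\SM[\Pi^\wv]$. This proves~\eqref{f:founded},
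and so $\wv=E_\Pi(\wv)$ iff $\wv=\SM[\Pi^\wv]$.
\end{proof}

\end{document}
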